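\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{Prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{Cor}{Corollary}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title{The weight test and the word problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a finite presentation satisfying Gersten's weight test can
define a group with unsolvable word problem. This disproves Wilton's
conjecture that non-positive surface curvature implies a solvable word
problem.
\end{abstract}

\maketitle

\section{Introduction}

Our presentations $P=(X,R)$ are finite and {\it positive}, so that each
relation has the form $u=v$ with $u,v\in X^+$. We write
$Sgp\langle X\vert R\rangle$, $Inv\langle X\vert R\rangle$ and
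$Gp\langle X\vert R\rangle$ for the semigroup, the inverse semigroup and the
group defined by $P$, and $K(P)$ for the presentation 2-complex. The
{\it link} $L(P)$ is the graph with two vertices for each letter, its initial
end and its terminal end, and with one edge for each corner of a 2-cell of
$K(P)$. The presentation satisfies the {\it weight test} if the corners can be
given real {\it angles} in such a way that
\begin{enumerate}
\item[(W1)] the angles of each 2-cell with $n$ corners have sum at most
$(n-2)\pi$;
\item[(W2)] the angles along each non-empty cyclically reduced closed path in
$L(P)$ have sum at least $2\pi$.
\end{enumerate}
This form of non-positive curvature is due to Gersten \cite{G1}, who showed
that it makes $K(P)$ aspherical; see also Sieradski \cite{SI} and Pride
\cite{PR}.

The subgraphs of $L(P)$ spanned by the initial ends and by the terminal ends
are the {\it left graph} and the {\it right graph} of Adian \cite{AD}. When
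both are forests, $P$ is an {\it Adian presentation}. It then satisfies the
weight test, with angle $0$ on the edges of the two forests and angle $\pi$
elsewhere. Building on work of Remmers \cite{RM}, Inam, Meakin and Ruyle
\cite{IMR} proved that the inverse semigroup of an Adian presentation is
$E$-unitary. Their method is to find a {\it special 2-cell} in a van Kampen
diagram, that is, a cell for which one whole side of the relation is read on
the boundary, to remove it, and to repeat. An equality in the group is thereby
converted into a sequence of applications of the relations. We use this method
below, with a count of angles in place of the forest condition.

The weight test solves the word problem in two classical situations. If the
angles are non-negative and the inequality in (W1) is always strict, there is a
linear isoperimetric inequality (compare \cite{PR}). If the angles are those of
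Euclidean polygons glued by isometries, the complex is locally CAT(0) and there
is a quadratic one \cite{BH}. In general the Dehn function can be very large.
The Adian presentation with relations $tb=at$ and $ab=ba^2$ defines the
Baumslag--Gersten group, whose Dehn function exceeds every fixed tower of
exponentials \cite{G2}. This is a one-relator group, however, and so its word
problem is still solvable.

Wilton \cite{WI} has placed such conditions in a common framework. Consider a
map from a closed cellulated surface $Y$ to a 2-complex $K$ that sends edges to
edges, and sends each face onto a face with at most one branch point, at its
center. The {\it area} $A(Y)$ is the sum of the degrees of the faces. Folding
factors the map through one that is injective on the links of vertices. The map
is {\it essential} if this folding is a homotopy equivalence on the 1-skeleton
and a homeomorphism on the union of the open faces. The {\it maximal surface
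curvature} of $K$ is
\[
\sigma_+(K)=\sup\ \frac{\chi(Y^{(1)})+A(Y)}{A(Y)},
\]
the supremum being taken over all essential maps $Y\to K$. This invariant is
studied for {\it irreducible} complexes. We need only know that $K(P)$ is
irreducible if $L(P)$ is connected and has neither a cut vertex nor a vertex of
degree less than two \cite[Section 4]{WI}. In the last section of \cite{WI} it
is conjectured that a finite irreducible 2-complex with $\sigma_+\leq 0$ has a
fundamental group with solvable word problem. By the usual Gauss--Bonnet
argument, which we recall, the conjecture covers the weight test.

\begin{Prop}\label{prop0}
If $P$ satisfies the weight test, then $\sigma_+(K(P))\leq 0$.
\end{Prop}

\begin{proof}
Let $Y\to K(P)$ be essential, let $Y$ have $n_0$ vertices and $n_1$ edges, and
pull the angles back to $Y$. Distinct corners at a vertex of $Y$ have distinct
images, since folding would otherwise identify them. By (W2) the sum of all
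angles is therefore at least $2\pi n_0$. A face of degree $m$ over an $n$-gon
has $mn$ corners and angle sum at most $m(n-2)\pi$. There are $2n_1$ corners in
all, so $2\pi n_0\leq 2\pi n_1-2\pi A(Y)$.
\end{proof}

The nearest undecidability results that we know are the following. Collins and
Miller \cite{CM} constructed a finite aspherical presentation with unsolvable
word problem, but asphericity is weaker than the weight test. Lukkarila
\cite{LU}, using the tiles of Kari and Papasoglu \cite{KP}, proved that the
tiling problem is undecidable for square tiles that are determined by each of
their four corners. Such tiles satisfy the weight test, but they form locally
CAT(0) complexes, whose groups have solvable word problem.

Here we show that Wilton's conjecture is false. Our example satisfies the
weight test with all angles equal to $\pi/2$ or $\pi$, and all of its relators
have length four or five.

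\section{Main Theorem}

We begin with our conventions on diagrams; details may be found in \cite{LS}.
A {\it van Kampen diagram} for a word $W$ over $P$ is a finite contractible
2-complex $\Delta$ in the plane, with directed edges labeled by letters, such
that a relator is read around each 2-cell and $W$ is read along the boundary
cycle. It is {\it reduced} if no two 2-cells are mirror images across a common
edge. By van Kampen's Lemma, every cyclically reduced word that is trivial in
the group has a reduced diagram. The corners around an interior vertex of a
reduced diagram form a cyclically reduced closed path in $L(P)$.

We do not require $\Delta$ to be a disk. Each passage of the boundary cycle
through a vertex determines an {\it exterior corner} at that vertex. The degree
of a vertex is thus the number of its corners, counting both corners of 2-cells
and exterior corners.

Call $P$ {\it rectangular} if $X$ is the disjoint union of a set $H$ of
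{\it horizontal} letters and a set $V$ of {\it vertical} letters, and every
relation has the form
\[
vh=h'v',\qquad h,h'\in H^+,\quad v,v'\in V^+.
\]
We draw its 2-cell as in Figure \ref{fig0}. The paths labeled $vh$ and $h'v'$
are the two {\it sides} of the cell.

\begin{figure}[h!]
\centering
\begin{tikzpicture}[>=stealth]
\draw[->] (0,1.5) -- (0,0) node[midway,left] {$v$};
\draw[->] (0,0) -- (3,0) node[midway,below] {$h$};
\draw[->] (0,1.5) -- (3,1.5) node[midway,above] {$h'$};
\draw[->] (3,1.5) -- (3,0) node[midway,right] {$v'$};
\node[above left] at (0,1.5) {\small NW};
\node[below left] at (0,0) {\small SW};
\node[above right] at (3,1.5) {\small NE};
\node[below right] at (3,0) {\small SE};
\end{tikzpicture}
\caption{The 2-cell of a relation $vh=h'v'$.}
\label{fig0}
\end{figure}

At each of the four marked corners a horizontal letter meets a vertical letter.
Writing $\iota$ and $\tau$ for the first and last letters of a word, the four
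pairs are
\[
\mathrm{NW}=(\iota h',\iota v),\quad \mathrm{SW}=(\iota h,\tau v),\quad
\mathrm{NE}=(\tau h',\iota v'),\quad \mathrm{SE}=(\tau h,\tau v').
\]
We call a rectangular presentation {\it deterministic} if no two of its
relations have the same pair in the same one of these four positions. When
$h,h',v,v'$ are always single letters, these are the tile sets of \cite{KP},
and their complexes are non-positively curved $\mathcal{VH}$-complexes in the
sense of Wise \cite{WS}. We give the four marked corners of each cell the angle
$\pi/2$ and call them {\it right}. All other corners get the angle $\pi$ and
are called {\it straight}.

\begin{lemma}\label{weight}
With these angles, a deterministic rectangular presentation satisfies the
weight test.
\end{lemma}

\begin{proof}
Condition (W1) holds with equality. A right corner joins an end of a horizontal
letter to an end of a vertical letter, while a straight corner joins ends of
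letters of the same kind. Hence a closed path in $L(P)$ passes through an even
number of right corners. If it is non-empty and has angle sum less than $2\pi$,
it consists of one straight corner or of two right corners. The first case
cannot occur, since a straight corner joins a terminal end to an initial end
and so is not a loop. In the second case the two corners have the same
endpoints in $L(P)$. These endpoints determine the pair of letters. They also
determine the position, because the four positions correspond to the four ways
of choosing an end of each letter. By determinism the two corners coincide, and
the path is not reduced.
\end{proof}

We can now state our result. The {\it length} of a relation is the sum of the
lengths of its two sides.

\begin{theorem}\label{main}
There is a finite deterministic rectangular presentation $P=(X,R)$, with all
relations of length four or five, such that $K(P)$ is irreducible and
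$Gp\langle X\vert R\rangle$ has unsolvable word problem. In particular, neither
the weight test nor the condition $\sigma_+\leq 0$ implies that the word
problem is solvable.
\end{theorem}

\begin{remark}
Five cannot be replaced by four. If all relations of a deterministic
rectangular presentation have length four, then unit squares make $K(P)$
locally CAT(0), and the word problem is solvable \cite{BH}.
\end{remark}

The proof has two parts. We first use special 2-cells to show that the group
detects whether a certain rewriting process stops. We then make this process
simulate a machine.

\begin{definition}
A {\it move} over a rectangular presentation replaces a factor $vh$ of a
positive word by $h'v'$, where $vh=h'v'$ is a relation. We write $u\to u'$ if
$u'$ is obtained from $u$ by finitely many moves. A word is {\it sorted} if it
lies in $H^+V^+$.
\end{definition}

For the next two lemmas, fix a deterministic rectangular presentation $P$ and
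letters $k\in H$ and $l\in V$. Fix also a word $w=v_0h_0$, with $v_0\in V^+$
and $h_0\in H^+$, in which neither $k$ nor $l$ occurs. For $u\in X^+$ put
\[
W(u)\equiv l\,u\,k\cdot w^{-1}l^{-1}wk^{-1}w^{-1}.
\]
Then $W(w)$ is the commutator of $l$ and $wkw^{-1}$. It is cyclically reduced,
and as a cyclic word it consists of the four blocks
\[
v_0^{-1}lv_0,\qquad h_0kh_0^{-1},\qquad v_0^{-1}l^{-1}v_0,\qquad
h_0k^{-1}h_0^{-1},
\]
which are alternately vertical and horizontal.

\begin{definition}\label{flatdef}
Let $\Delta$ be a van Kampen diagram for $W(u)$. Each exterior corner of
$\Delta$ lies between two cyclically consecutive letters of $W(u)$. We give it
the angle
\begin{enumerate}
\item[(i)] $\pi$, if the two letters are of the same kind;
\item[(ii)] $\pi/2$, if they are a horizontal letter followed by a vertical
letter, both in the prefix $luk$;
\item[(iii)] $3\pi/2$ in all other cases.
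\end{enumerate}
The diagram is {\it flat} if at every vertex the angles of all corners,
exterior corners included, have sum $2\pi$.
\end{definition}

\begin{lemma}\label{flat}
Every reduced van Kampen diagram for $W(w)$ is flat.
\end{lemma}

\begin{proof}
Let the diagram have $n_0$ vertices, $n_1$ edges and $n_2$ 2-cells. It has
$2n_1$ corners in all. Four exterior corners have angle $3\pi/2$ and the others
have angle $\pi$. In each 2-cell, four corners have angle $\pi/2$ and the
others have angle $\pi$. Since $n_0-n_1+n_2=1$, the sum of all angles is
\[
2\pi n_1+2\pi-2\pi n_2=2\pi n_0 .
\]
It is therefore enough to show that the sum at each vertex is at least $2\pi$.

At an interior vertex this follows from Lemma \ref{weight}. At a vertex with
two or more exterior corners, those corners already contribute $2\pi$. Consider
a vertex with exactly one exterior corner. Its degree is at least two, because
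$W(w)$ is cyclically reduced. The remaining corners thus form a non-empty path
in $L(P)$ between the two ends that bound the exterior corner. If these ends
are of different kinds, the exterior angle is $3\pi/2$ and the path contributes
at least $\pi/2$. If they are of the same kind, the exterior angle is $\pi$,
and the path contains a straight corner or two right corners, so it contributes
at least $\pi$.
\end{proof}

Following \cite{IMR}, we call a 2-cell {\it special} if one of its sides is a
subpath of the boundary cycle. In \cite{IMR} special 2-cells are shown to exist
somewhere in the diagram. In a flat diagram there is one at every place where a
move can be made.

\begin{lemma}\label{special}
Let $\Delta$ be a flat diagram for $W(u)$, where $u\equiv u_1vhu_2$ and
$vh=h'v'$ is a relation. Then the boundary path labeled by this occurrence of
$vh$ is a side of a special 2-cell with relation $vh=h'v'$. Removing the cell
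and this side leaves a flat diagram for $W(u_1h'v'u_2)$.
\end{lemma}

\begin{proof}
Let $\gamma$ be the boundary path in question, and let $\nu$ be its vertex
between $v$ and $h$. The exterior corner of $\gamma$ at $\nu$ has angle
$3\pi/2$. Every angle is at least $\pi/2$, so there is exactly one other corner
at $\nu$, and its angle is $\pi/2$. Thus $\nu$ has degree two, and both corners
lie between the terminal end of a vertical edge and the initial end of a
horizontal edge. An exterior corner of angle $\pi/2$ lies between the terminal
end of a horizontal edge and the initial end of a vertical edge. Hence the
second corner at $\nu$ belongs to a 2-cell $\Pi$. It is the SW corner of $\Pi$,
and its pair is $(\iota h,\tau v)$. By determinism, the relation of $\Pi$ is
$vh=h'v'$.

We compare $\gamma$ with the side $vh$ of $\Pi$, going forward from $\nu$.
Their first edges agree. Suppose that their $i$th edges agree, where $i<|h|$.
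At the terminal vertex of this edge there is an exterior corner of angle $\pi$
and a straight corner of $\Pi$. By flatness there is no other corner, so the
vertex has degree two and the next edges agree as well. The same argument
applies going backward from $\nu$ along $v$. Hence $\gamma$ is a side of $\Pi$.

The inner vertices of $\gamma$ have degree two, and each edge of $\gamma$
separates $\Pi$ from the exterior. Deleting these vertices and edges together
with the open cell $\Pi$ is therefore a collapse. It leaves a van Kampen
diagram $\Delta'$ for $W(u_1h'v'u_2)$.

It remains to see that the angle sum at each vertex is unchanged. The corners
of $\Pi$ at the inner vertices of the side $h'v'$ become exterior corners of
$\Delta'$. Definition \ref{flatdef} gives them the angles they had in $\Pi$,
namely $\pi/2$ between $h'$ and $v'$ and $\pi$ elsewhere. At each end of
$\gamma$, a right corner of $\Pi$ merges with an exterior corner, and we must
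check that the exterior angle increases by $\pi/2$.

Let $x$ be the letter that follows $vh$ in $luk$. It was preceded by a
horizontal letter and is now preceded by a vertical one. The angle changes from
$\pi$ to $3\pi/2$ if $x$ is horizontal, and from $\pi/2$ to $\pi$ if $x$ is
vertical. Let $y$ be the letter that precedes $vh$ in $luk$. It was followed by
a vertical letter and is now followed by a horizontal one. The angle changes
from $\pi$ to $3\pi/2$ if $y$ is vertical, and from $\pi/2$ to $\pi$ if $y$ is
horizontal. Hence $\Delta'$ is flat.
\end{proof}

The use of two commuting letters in the next statement is modeled on Boone's
construction \cite{BO}.

\begin{Cor}\label{cor1}
Suppose that in $G=Gp\langle X\vert R\rangle$ the letter $k$ commutes with
every vertical letter and $l$ commutes with every horizontal letter.
\begin{enumerate}
\item[(i)] If moves carry $w$ to a sorted word, then $W(w)=1$ in $G$.
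\item[(ii)] If there is an infinite sequence of moves starting at $w$, then
$W(w)\neq 1$ in $G$.
\end{enumerate}
\end{Cor}

\begin{proof}
If $w\to h_1v_1$ with $h_1\in H^+$ and $v_1\in V^+$, then
$wkw^{-1}=h_1kh_1^{-1}$ in $G$, and this element commutes with $l$. This proves
(i). If $W(w)=1$, then $W(w)$ has a reduced diagram, which is flat by Lemma
\ref{flat}. By Lemma \ref{special}, each move in a sequence starting at $w$
removes one 2-cell and leaves a flat diagram. Every such sequence is therefore
finite, which proves (ii).
\end{proof}

We turn to the second part of the proof.

\begin{definition}
A {\it machine} has a finite alphabet $\Gamma$ and a finite set $Q$ of states,
including a halting state $q_0$. A {\it configuration} is a triple
$(q,\alpha,\beta)$, where $q\in Q$ and the {\it stacks} $\alpha,\beta$ are
possibly empty words over $\Gamma$. Each state $q\neq q_0$ carries one
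instruction, of one of the following kinds:
\[
\begin{array}{lll}
\text{wait:} & (q,\alpha,\beta)\vdash(q',\beta,\alpha);\\[2pt]
\text{push } s\text{:} & (q,\alpha,\beta)\vdash(q',\beta,s\alpha);\\[2pt]
\text{pop:} & (q,s\alpha,\beta)\vdash(q_s,\beta,\alpha)
 & \text{for each } s\in\Gamma.
\end{array}
\]
For each pop instruction we require the states $q_s$ to be distinct.
\end{definition}

Thus a machine acts on its first stack and then exchanges the stacks. It is
standard that a deterministic automaton with two stacks, each with a bottom
marker, can simulate any Turing machine \cite[Section 7.8]{HU}. To put such an
automaton in our form, break its steps into single pushes and pops, and insert
a wait between consecutive operations on the same stack. Then make the states
$q_s$ distinct by inserting two waits, with new states, after each outcome of
each pop. We may therefore fix a machine and a computable sequence of
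configurations $C_1,C_2,\dots$ with the following properties: when started at
any $C_n$ the machine never tries to pop an empty stack, and the set of $n$ for
which it reaches $q_0$ is not recursive.

We build a presentation $P_0$ from this machine. Its horizontal letters are:
\begin{enumerate}
\item[(i)] the {\it passive} letters, which are $q_0$, the letters of $\Gamma$,
and two new letters $a$ and $c$;
\item[(ii)] the {\it active} letters, which are the states $q\neq q_0$ and the
auxiliary letters introduced below;
\item[(iii)] one further letter $k$.
\end{enumerate}
The vertical letters are copies $x^*$ of the horizontal letters $x$, and we put
$l=k^*$. We call $x^*$ passive or active if $x$ is. Extend $*$ to positive
words by $x^{**}=x$ and $(u_1u_2)^*=u_2^*u_1^*$.

There are three families of relations. The {\it commutation relations} are
\[
y^*x=xy^*
\]
for those $x,y\in H$ such that both are passive or at least one is $k$. The
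{\it row relations} are listed below for a state $q\neq q_0$, according to its
instruction. Each state has its own auxiliary letters $d,e,r,d_s,e_s$, as
needed, and $t$ ranges over $\Gamma$. For a pop, $s$ also ranges over $\Gamma$.
\[
\begin{array}{lll}
\text{wait:} & q^*c^5=q'c^5e^*, & e^*a=ae^*,\quad e^*t=te^*;\\[6pt]
\text{push } s\text{:} & q^*c^5=q'c^5as^3d^*, &
 d^*a=a^2e^*,\quad e^*a=a^2d^*,\quad e^*t=te^*;\\[6pt]
\text{pop:} & q^*c^5a=c^5ar^*, \\[2pt]
 & r^*s^3=q_sc^5d_s^*, &
 d_s^*a^2=ae_s^*,\quad e_s^*a^2=ad_s^*,\quad e_s^*t=te_s^*.
\end{array}
\]
Every row relation has the form $y^*f=gz^*$, where $y,z$ are active letters and
$f,g\in H^+$. Applying $*$ to it gives the {\it column relation} $f^*y=zg^*$.
The presentation $P_0$ is rectangular and its set of relations is closed under
$*$. In particular $u\to u'$ implies $u^*\to u'^*$.

\begin{lemma}\label{det}
The presentation $P_0$ is deterministic.
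\end{lemma}

\begin{proof}
We must show that two different relations do not have the same pair in the same
position. The pairs of a row relation $y^*f=gz^*$ are
\[
\mathrm{NW}=(\iota g,y^*),\quad \mathrm{SW}=(\iota f,y^*),\quad
\mathrm{NE}=(\tau g,z^*),\quad \mathrm{SE}=(\tau f,z^*),
\]
and those of the corresponding column relation are
\[
\mathrm{NW}=(z,(\tau f)^*),\quad \mathrm{SW}=(y,(\iota f)^*),\quad
\mathrm{NE}=(z,(\tau g)^*),\quad \mathrm{SE}=(y,(\iota g)^*).
\]
The letters $\iota f$, $\tau f$ and $\tau g$ are always passive.

\textit{Case 1: one of the two is a commutation relation.} All four pairs of
$y^*x=xy^*$ equal $(x,y^*)$, so different commutation relations have different
pairs. Such a pair either has no active letter or contains $k$ or $l$. Every
pair of a row or column relation has an active letter and contains neither $k$
nor $l$.

\textit{Case 2: a row relation and a column relation.} At NW, SW and NE the
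vertical letter is active in the row relation and passive in the column
relation. At SE the horizontal letter is passive in the row relation and active
in the column relation.

\textit{Case 3: two row relations.} For NW and SW we compare relations with the
same $y$. If $y$ is a state, $d$ or $d_s$, there is only one. If $y$ is $e$ or
$e_s$, then $\iota f=\iota g$, and this letter takes each value in
$\{a\}\cup\Gamma$ once. If $y=r$, then $(\iota f,\iota g)=(s,q_s)$, and either
entry determines $s$.

For NE and SE we compare relations with the same $z$. If $z=r$, there is only
one. If $z$ is $e$ or $e_s$, then $\tau f=\tau g$, and this letter takes each
value in $\{a,c\}\cup\Gamma$ at most once. If $z=d$, there are two relations,
with $(\tau f,\tau g)$ equal to $(c,s)$ and $(a,a)$. If $z=d_s$, there are two,
with $(\tau f,\tau g)$ equal to $(s,c)$ and $(a,a)$. In each instance the two
pairs differ in both entries.

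\textit{Case 4: two column relations.} By the displayed formulas this reduces
to Case 3.
\end{proof}

For a stack $\alpha=s_1s_2\cdots s_n$ and a configuration $C=(q,\alpha,\beta)$
put
\[
\langle\alpha\rangle\equiv s_1^3a^2s_2^3a^4\cdots s_n^3a^{2^n},\qquad
[\alpha]\equiv c^5a\langle\alpha\rangle,\qquad
w(C)\equiv[\beta]^*q^*[\alpha].
\]
The word $w(C)$ lies in $V^+H^+$ and contains neither $k$ nor $l$.

\begin{remark}
The powers of $a$ are what make Lemma \ref{det} possible. The obvious way to
push $s$ uses relations such as $q^*c=q'cse^*$ and $e^*s=se^*$, which have the
same NE pair. In $P_0$ the new letter is written next to $d^*$, while the old
letters are passed by $e^*$, and the parity of the number of letters $a$ keeps
the two situations apart. The exponents $3$ and $5$ serve only to obtain
relations of length at most five at the end.
\end{remark}

\begin{lemma}\label{sim}
Suppose that the machine, started at $C$, never tries to pop an empty stack. If
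it halts, then moves carry $w(C)$ to a sorted word. If it does not halt, then
there is an infinite sequence of moves starting at $w(C)$.
\end{lemma}

\begin{proof}
Let $\delta$ be the substitution that replaces $a$ by $a^2$ and fixes the
letters of $\Gamma$. Then
$\langle s\alpha\rangle\equiv s^3a^2\,\delta\langle\alpha\rangle$. The letters
$a$ occur in $\langle\alpha\rangle$ in blocks of even length, and in
$\delta\langle\alpha\rangle$ in blocks of length divisible by four.

For a wait instruction we have at once $q^*[\alpha]\to q'[\alpha]e^*$. For a
push we have $e^*a^2\to a^4e^*$, so
$e^*\langle\alpha\rangle\to\delta\langle\alpha\rangle\,e^*$, and hence
\[
q^*[\alpha]\to q'c^5as^3d^*a\langle\alpha\rangle
\to q'c^5as^3a^2\,\delta\langle\alpha\rangle\,e^*\equiv q'[s\alpha]e^*.
\]
For a pop we have $e_s^*a^4\to a^2e_s^*$, so
$e_s^*\,\delta\langle\alpha\rangle\to\langle\alpha\rangle e_s^*$, and hence
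\[
q^*[s\alpha]\to c^5a\,q_sc^5d_s^*a^2\,\delta\langle\alpha\rangle
\to c^5a\,q_s[\alpha]e_s^*.
\]
In the last case the prefix $c^5a$ can be carried to the left across
$[\beta]^*$ by commutation moves, since both words are passive.

Now $w(q',\beta,\alpha')^*\equiv[\beta]^*q'[\alpha']$. So for every step
$D\vdash D'$ of the machine there is a non-empty sequence of moves
\[
w(D)\to p\,w(D')^*z^*,
\]
where $p$ is empty or $c^5a$, and $z\in H$. Applying $*$ gives
$w(D)^*\to z\,w(D')\,p^*$. By induction, if the machine passes from $C$ to $D$
in $n$ steps, then $n$ or more moves carry $w(C)$ to a word $huv$. Here $h$ is
horizontal, $v$ is vertical, either may be empty, and $u$ is $w(D)$ or
$w(D)^*$. The sequence for $n+1$ steps extends the sequence for $n$ steps, so
an infinite computation gives an infinite sequence of moves. If instead $D$ has
state $q_0$, then all letters of $u$ are passive, and commutation moves sort
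$huv$.
\end{proof}

\noindent {\bf Proof of Theorem \ref{main}.} Let $G$ be the group defined by
$P_0$. By Lemma \ref{det} and the commutation relations, Corollary \ref{cor1}
applies to each of the words $w=w(C_n)$. Together with Lemma \ref{sim} it shows
that
\begin{equation}\label{eq}
l \text{ commutes with } w(C_n)\,k\,w(C_n)^{-1} \text{ in } G
\iff \text{the machine halts from } C_n .
\end{equation}
Hence $G$ has unsolvable word problem.

Next we shorten the relations. In a row relation $y^*f=gz^*$ of length greater
than five, $(|f|,|g|)$ is one of $(5,6)$, $(5,10)$, $(6,6)$ and $(3,6)$. We can
therefore write $f\equiv f_1\cdots f_m$ and $g\equiv g_1\cdots g_m$, where each
$f_i$ is a letter and each $g_i$ has length one or two. Take new vertical
letters $y_1,\dots,y_{m-1}$ for this relation, put $y_0=y^*$ and $y_m=z^*$, and
replace the relation by
\[
y_{i-1}f_i=g_iy_i\qquad(1\leq i\leq m).
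\]
Cut the long column relations in the same way, using new horizontal letters.
Let $P$ be the resulting rectangular presentation. Its relations have length
four or five, and eliminating the new letters shows that it defines $G$.

The right corners of $P$ that involve no new letter are exactly the right
corners of $P_0$. Each new letter occurs just once in each of the four
positions. Hence $P$ is deterministic.

In $L(P_0)$ both ends of $k$ are adjacent to all ends of vertical letters, and
both ends of $l$ are adjacent to all ends of horizontal letters. Thus $L(P_0)$
is connected, with no cut vertex and no vertex of degree less than two. It also
has no loops. The graph $L(P)$ is obtained from it by subdividing some of the
straight corners, so $L(P)$ has the same properties and $K(P)$ is irreducible.
Finally, $P$ satisfies the weight test by Lemma \ref{weight}, and
$\sigma_+(K(P))\leq 0$ by Proposition \ref{prop0}.

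\hfill $\Box$

\bigskip

The words tested in (\ref{eq}) involve inverses. By reflecting the cells we can
arrange for the test to be an equality of positive words, and so carry the
result over to semigroups and inverse semigroups.

\begin{Prop}\label{prop1}
There are a finite deterministic rectangular presentation $(X',R')$ and
computable sequences of positive words $A_n$ and $B_n$ such that $A_n=B_n$ in
$Sgp\langle X'\vert R'\rangle$ if the machine halts from $C_n$, and
$A_n\neq B_n$ in $Gp\langle X'\vert R'\rangle$ if it does not.
\end{Prop}

\begin{proof}
Take four copies $x_{ij}$, with $i,j\in\{0,1\}$, of each letter $x\neq k,l$ of
$P_0$, of the same kind as $x$. Add horizontal letters $k_0,k_1$ and vertical
letters $l_0,l_1$. For a horizontal word $h$, let $h_{ij}$ be its copy with
subscripts $ij$, written backward if $i=1$. For a vertical word $v$, let
$v_{ij}$ be its copy, written backward if $j=1$. For each relation $vh=h'v'$ of
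$P_0$ that involves neither $k$ nor $l$, impose the four relations
\begin{equation}\label{four}
\begin{aligned}
v_{00}h_{00}&=h'_{00}v'_{00}, &\qquad v'_{10}h_{10}&=h'_{10}v_{10},\\
v_{01}h'_{01}&=h_{01}v'_{01}, & v'_{11}h'_{11}&=h_{11}v_{11}.
\end{aligned}
\end{equation}
For horizontal $x\neq k$, vertical $y\neq l$ and all $i,j$, impose also
\[
l_ix_{i0}=x_{i1}l_i,\qquad y_{0j}k_j=k_jy_{1j},\qquad l_0k_0=k_1l_1 .
\]
The cells in (\ref{four}) are reflected copies of those of $P_0$, on four
disjoint alphabets, and a reflection only permutes the four positions. Every
pair of the remaining relations contains some $k_j$ or $l_i$ and determines its
relation. Hence the presentation is deterministic.

Write $w(C_n)\equiv vh$ with $v$ vertical and $h$ horizontal, and put
\[
A_n\equiv v_{01}l_0v_{00}\,h_{00}k_0h_{10},\qquad
B_n\equiv h_{01}k_1h_{11}\,v_{11}l_1v_{10}.
\]
Send $k_j$ to $k$ and $l_i$ to $l$, and send $x_{ij}$ to $x^{(-1)^i}$ or to
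$x^{(-1)^j}$ according as $x$ is horizontal or vertical. This defines a
homomorphism $Gp\langle X'\vert R'\rangle\to G$. It turns the equation
$A_n=B_n$ into the statement that $v^{-1}lv$ commutes with $hkh^{-1}$. By
(\ref{eq}), this fails if the machine does not halt.

Suppose that it halts. By Lemma \ref{sim} we have $vh\to h'v'$ for a sorted
word $h'v'$, and the moves involve neither $k$ nor $l$. We claim that the four
equations (\ref{four}) hold for these words $v,h,h',v'$ in
$S=Sgp\langle X'\vert R'\rangle$. The equation with subscripts $00$ is
immediate.

For the subscripts $01$ we use the basic argument of subword reversing
\cite{DE}. Say that a word $x_1\cdots x_m$ is {\it labeled} by elements
$p_0,\dots,p_m$ of $S$ with an identity adjoined if $p_0=v_{01}$ and
$p_m=h_{01}$, while $p_i=p_{i-1}(x_i)_{01}$ for horizontal $x_i$ and
$p_{i-1}=p_i(x_i)_{01}$ for vertical $x_i$. The word $vh$ has a labeling with
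$1$ between $v$ and $h$. After a move, compute the new labels forward along the
new horizontal letters and backward along the new vertical letters. The two
values obtained where these meet agree, by the defining relation with
subscripts $01$. Hence $h'v'$ has a labeling, and this gives
$v_{01}h'_{01}=h_{01}v'_{01}$. Writing all words backward turns the relations
with subscripts $00$ and $01$ into those with subscripts $11$ and $10$, so the
other two equations follow.

In $S$ we now have
\begin{align*}
A_n&=v_{01}l_0h'_{00}v'_{00}k_0h_{10}
    =v_{01}h'_{01}l_0k_0v'_{10}h_{10}\\
   &=h_{01}v'_{01}k_1l_1h'_{10}v_{10}
    =h_{01}k_1v'_{11}h'_{11}l_1v_{10}=B_n. \qedhere
\end{align*}
\end{proof}

\begin{Cor}
There is a finite positive presentation $(X',R')$ satisfying the weight test,
with no cycle of length less than four in its left or right graph, for which
$Sgp\langle X'\vert R'\rangle$, $Inv\langle X'\vert R'\rangle$ and
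$Gp\langle X'\vert R'\rangle$ all have unsolvable word problem.
\end{Cor}

\begin{proof}
Take the presentation of Proposition \ref{prop1}. Lemma \ref{weight} applies to
it, and the edges of its left and right graphs are right corners, so (W2)
excludes cycles of length less than four. The natural map from the semigroup to
the group factors through the inverse semigroup. Hence in all three, $A_n=B_n$
exactly when the machine halts from $C_n$.
\end{proof}

\end{document}
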